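# When is the cofibre of the model a model of the fibre?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chataur's theorem says that the cofibre of an $E_\infty$-model of a fibration is a model of the fibre, provided the base is simply connected and the base or the fibre has cohomology of finite type. We replace the finiteness hypothesis by a necessary and sufficient condition, valid over every commutative Noetherian ring and for every fibration with nilpotent monodromy. We do the same for the Eilenberg–Moore theorem on pullbacks, which includes the Künneth theorem in cohomology. Nilpotence is itself necessary over fields and complete local rings, and over $\mathbb Z$ for fibres with countable homology. It is not necessary over all Noetherian rings.

## 1. Introduction

Let $F\to E\to B$ and $F'\to E'\to B$ be fibrations over a path-connected space with base point $b$, and put $\pi=\pi_1(B,b)$. For a commutative ring $R$ there are natural maps of $E_\infty$-algebras

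$$\alpha_R:\ R\otimes_{C^*(B;R)}C^*(E;R)\longrightarrow C^*(F;R),$$

$$\beta_R:\ C^*(E;R)\otimes_{C^*(B;R)}C^*(E';R)\longrightarrow C^*(E\times_BE';R).$$

Tensor products of complexes are always derived, so the sources are homotopy pushouts of $E_\infty$-algebras. Chataur's generalized differential forms are naturally equivalent to cochains [C, Proposition 3.6]. Thus his main theorem [C, Théorème 4.2] says that $\alpha_R$ is an equivalence if $B$ is simply connected and $B$ or $F$ has cohomology of finite type.

### Previous results

The subject begins with Eilenberg and Moore [EM]. Dwyer [D] proved that their *homology* spectral sequence converges strongly if and only if $\pi$ acts nilpotently on each homology group of $F$. For cochains, finiteness also matters. The best results I know are the following sufficient conditions.

* Over $\mathbb Q$, the map $\alpha$ is an equivalence if the action is nilpotent and $B$ or $F$ has finite type (Grivel, Halperin; see [FHT, Theorem 5.1]).
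* Over a field or $\mathbb Z$, the maps $\alpha$ and $\beta$ are equivalences if $F$ has cohomology of finite type with nilpotent action; see Toën [T, Appendix A]. The $E_\infty$ formulation goes back to Mandell [Man]. Franz [Fr] gives an explicit $A_\infty$ version. Guo and Huang [GH] construct semifree models over any field under these two hypotheses.

In the converse direction, it is well known that over a field the cohomological Künneth formula fails when neither factor has finite type. Zhou [Z] proved that finite type cohomology is necessary and sufficient for a different comparison, between a minimal Sullivan algebra and the forms on its realization. I know of no previous characterization of the fibrations for which $\alpha_R$ or $\beta_R$ is an equivalence.

### New results

Let $I\subset\mathbb Z\pi$ be the augmentation ideal. A $\pi$-module is *nilpotent* if a power of $I$ kills it, and *locally nilpotent* if each element is killed by a power of $I$. The fibration is *$R$-nilpotent* if each $H^n(F;R)$ is nilpotent. This is automatic when $B$ is simply connected.

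For a Noetherian domain $S$, let $\Lambda(S)$ be the intersection of $S$ with the prime field of its fraction field. It is $\mathbb F_p$ or a subring of $\mathbb Q$. Call $S$ *$p$-adic* if it has characteristic zero and $S\to\lim_k S/p^k$ is bijective. Call it *non-adic* if it is $p$-adic for no prime $p$. For a Noetherian ring $R$, put

$$\mathcal L(R)=\{\Lambda(R/\mathfrak p)\ :\ \mathfrak p\in\operatorname{Spec}R,\ R/\mathfrak p\text{ non-adic}\}.$$

| $R$ | $\mathcal L(R)$ |
|---|---|
| a field | its prime field |
| $\mathbb Z/p^k$, or the $p$-adic integers $\mathbb Z_p$ | $\mathbb F_p$ |
| $\mathbb Z_{(p)}$ | $\mathbb F_p,\ \mathbb Z_{(p)}$ |
| $\mathbb Z$ | $\mathbb Z$ and all $\mathbb F_p$ |

A $\Lambda$-module $X$ is *small* if $\lambda X$ is finitely generated for some nonzero $\lambda\in\Lambda$. Over a field this means finite-dimensional. Over $\mathbb Z$ it means the direct sum of a finitely generated group and a group of bounded exponent. Small modules are closed under submodules, quotients and extensions. A space $Z$ is *$\Lambda$-small* if every $H_i(Z;\Lambda)$ is small.

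**Theorem A.** *Let $R$ be Noetherian and let $E\to B$ be $R$-nilpotent. Then $\alpha_R$ is an equivalence if and only if, for each $\Lambda\in\mathcal L(R)$, at least one of $B$ and $F$ is $\Lambda$-small.*

**Theorem B.** *Let $R$ be Noetherian and let $E\to B$ and $E'\to B$ be $R$-nilpotent. Then $\beta_R$ is an equivalence if and only if, for each $\Lambda\in\mathcal L(R)$, at least one of $F$ and $F'$ is $\Lambda$-small.*

Which space is small may depend on $\Lambda$. There is no restriction on cardinalities. When $B$ is a point, Theorem B says exactly when the cohomological Künneth theorem holds.

**Theorem C.** *Let $R$ be Noetherian and suppose that $\alpha_R$ is an equivalence. Then $E\to B$ is $R$-nilpotent in each of the following cases.*

1. *$\mathcal L(R)$ consists of fields. This holds if $R$ contains a field, is Artinian, or is complete local.*
2. *$R$ and $H_*(F;\mathbb Z)$ are countable.*

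*On the other hand, there are a Noetherian domain $R$ and a fibration over $S^1$, not $R$-nilpotent, for which $\alpha_R$ is an equivalence.*

**Corollary D.** *For a field $k$, the map $\alpha_k$ is an equivalence if and only if each $H_i(F;k)$ is nilpotent and one of $H_*(B;k)$, $H_*(F;k)$ has finite type. Suppose the action is nilpotent, and these homologies first become infinite-dimensional in degrees $m$ and $n$. Then the first nonzero cohomology of the homotopy fibre of $\alpha_k$ is in degree $m+n$.*

**Corollary E.** *Suppose that $B$ is simply connected or that $H_*(F;\mathbb Z)$ is countable. Then $\alpha_{\mathbb Z}$ is an equivalence if and only if:*

1. *each $H_i(F;\mathbb Z)$ is nilpotent;*
2. *for each prime $p$, one of $B$, $F$ has mod $p$ homology of finite type; and*
3. *one of $B$, $F$ is $\mathbb Z$-small.*

*For any fibration, conditions 1–3 imply that $\alpha_R$ is an equivalence for every commutative ring $R$, Noetherian or not.*

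For example, let $B$ be simply connected, with each homology group the sum of a finitely generated group and an arbitrary $\mathbb F_2$-vector space. Then $\alpha_{\mathbb Z}$ is an equivalence whenever $F$ has mod $2$ homology of finite type. Neither space need have finite type over $\mathbb Z$. In the other direction, for the path fibration of $K(\mathbb Q,2)$ the map $\alpha$ is an equivalence over every field and every $\mathbb Z_p$, but not over $\mathbb Z$ or $\mathbb Z_{(p)}$.

The main difficulty is necessity in mixed characteristic, where ranks of cohomology groups are not a usable test. It is consistent with ZFC that a nonzero torsion-free group $X$ has $\operatorname{Hom}(X,\mathbb Z)=0$ and $\operatorname{Ext}(X,\mathbb Z)$ torsion [ES, Theorem 0.2]. Also, failures of the Künneth formula in adjacent degrees might cancel in a twisted fibration. Proposition 3.4 deals with both problems, in ZFC. Once the mod $p$ condition holds, the failure for two non-small modules always begins in the same degree, and it is detected on torsion quotients.

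## 2. Preliminaries

We work in derived $\infty$-categories with cohomological grading. Write $\inf N=\inf\{i:H^iN\ne0\}$, so that $\inf0=\infty$, and write $N\in D^{\ge d}$ if $\inf N\ge d$. The long exact sequence shows:

$$\text{if }N'\to N\to N''\text{ is a fibre sequence and }\inf N'\le\inf N'',\text{ then }\inf N=\inf N'.\tag{1}$$

We use this only for complexes that are bounded below.

**Lemma 2.1.** *Let $R$ be Noetherian. Let $S$ range over the domains $R/\mathfrak p$, and let $K$ be the fraction field of $S$.*

(a) *$\alpha_R\otimes_RS\simeq\alpha_S$, and $\alpha_R$ is an equivalence if and only if every $\alpha_S\otimes_SK$ is. The same holds for $\beta$.*

(b) *A fibration is $R$-nilpotent if and only if it is $S$-nilpotent for every $S$.*

*Proof.* Products $R^J$ are flat, and $R^J\otimes_RV=V^J$ for finitely generated $V$. Using a two-term free resolution of an abelian group $X$, we get

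$$\operatorname{RHom}(X,R)\otimes_RS\simeq\operatorname{RHom}(X,S).\tag{2}$$

Since $C_*(Z)\simeq\bigoplus_iH_i(Z)[i]$, it follows that $C^*(Z;R)\otimes_RS\simeq C^*(Z;S)$ for every space $Z$. A complex over a Noetherian ring vanishes if its tensor product with every residue field vanishes [N, Lemma 2.12]. This proves (a).

By universal coefficients, $R$-nilpotence means that the two cohomology modules of $\operatorname{RHom}(H_nF,R)$ are nilpotent for every $n$. Their Tor modules with $S$ are then nilpotent, so (2) gives $S$-nilpotence. The converse holds because $R$ has a finite filtration with quotients of the form $R/\mathfrak p$. ∎

**Notation.** Until the proof of Theorems A and B, fix a Noetherian domain $S$ with fraction field $K$. Put $\Lambda=\Lambda(S)$ and $A=C^*(B;S)$. A subscript $K$ means $-\otimes_SK$. Hom, Ext and RHom are over the principal ideal domain $\Lambda$, and $X^\vee=\operatorname{RHom}(X,S)$.

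A *local system* is a functor from the $\infty$-groupoid $B$ to complexes. One concentrated in a single degree is the same as a $\pi$-module, and it is constant if the action is trivial. We regard complexes as constant local systems. The limit over $B$, denoted $\Gamma$, is exact and lax symmetric monoidal, and it preserves $D^{\ge d}$. It sends local systems of $S$-complexes to $A$-modules.

The next estimate is standard; compare [L, §4.1].

**Lemma 2.2.** *For bounded below $A_K$-modules $N,N'$, we have $\inf(N\otimes_{A_K}N')=\inf N+\inf N'$.*

*Proof.* The cofibre $\bar A$ of the unit $K\to A_K$ lies in $D^{\ge1}$, because $B$ is connected. The bar construction has an exhaustive increasing filtration with graded pieces
$$N\otimes_K(\bar A[1])^{\otimes j}\otimes_KN',\qquad j\ge0.$$
All of them have $\inf$ at least $\inf N+\inf N'$, with equality for $j=0$. Apply (1) to the inclusion of the zeroth piece. ∎

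**Lemma 2.3.** (a) *For a $\Lambda$-module $X$ and an $S$-module $V$, the map $\operatorname{Hom}(X,S)_K\otimes_KV_K\to\operatorname{Hom}(X,V)_K$ is injective.*

(b) *For $S$-complexes $W,W'\in D^{\ge0}$, the natural map*
$$H^0(W)_K\otimes_KH^0(W')_K\to H^0(\Gamma W\otimes_A\Gamma W')_K$$
*is bijective.*

*Proof.* (a) The composite into $\operatorname{Hom}(X,V_K)$ is injective. Indeed, $\operatorname{Hom}(X,S)_K$ embeds in $\operatorname{Hom}(X,K)$, and we may choose a basis of $V_K$.

(b) Put $V=H^0W$ and consider $A\otimes_SV\to\Gamma V\to\Gamma W$. After tensoring with $K$, both maps are bijective on $H^0$ and injective on $H^1$. For the first map, injectivity is (a) with $X=H_1(B;\Lambda)$. For the second, the cofibre lies in $D^{\ge1}$.

So $A_K\otimes_KV_K\to(\Gamma W)_K$ has cofibre in $D^{\ge1}$, and likewise for $W'$. By Lemma 2.2, replacing the two factors in turn by these free modules does not change $H^0$. ∎

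## 3. The Künneth defect

Let $\mathcal C,\mathcal C'$ be local systems of $\Lambda$-complexes and $M$ a local system of $S$-complexes. Define

$$\Delta(M)=\operatorname{fib}\big(S\otimes_A\Gamma M\to M_b\big)_K,$$

$$q(\mathcal C,M)=\operatorname{cofib}\big(\Gamma(\mathcal C^\vee)\otimes_A\Gamma M\to\Gamma\operatorname{RHom}(\mathcal C,M)\big)_K,$$

$$\Theta(\mathcal C,\mathcal C')=q(\mathcal C,\mathcal C'^\vee).$$

These functors are exact in each variable. The functor $\Theta$ is symmetric, since $\operatorname{RHom}(\mathcal C,\mathcal C'^\vee)=(\mathcal C\otimes\mathcal C')^\vee$. Write $q_0,\Theta_0$ for the same functors when the base is a point.

The fibrations give local systems $\mathcal C_E:x\mapsto C_*(E_x;\Lambda)$ and $\mathcal C_{E'}$. A total space is the homotopy colimit of its fibres, so

$$\operatorname{fib}(\alpha_S)_K=\Delta(\mathcal C_E^\vee),\qquad\operatorname{cofib}(\beta_S)_K=\Theta(\mathcal C_E,\mathcal C_{E'}).$$

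Call $\mathcal C$ *$i$-connective* if its homology vanishes in homological degrees below $i$. If $\mathcal C$ is $i$-connective and $M\in D^{\ge j}$, Lemma 2.2 gives

$$\Delta(M)\in D^{\ge j},\qquad q(\mathcal C,M)\in D^{\ge i+j-1}.\tag{3}$$

Let $W$ be a bounded $S$-complex. Applying $S\otimes_A-$ to $A\otimes_SW\to\Gamma W$ gives a section of $S\otimes_A\Gamma W\to W$. Hence $\Delta(W)\simeq K\otimes_{A_K}Q$, where $Q=\operatorname{cofib}(A\otimes_SW\to\Gamma W)_K$. Splitting $C_*(B;\Lambda)$ into its homology modules identifies the complex $Q$ with $\bigoplus_iq_0(H_i(B;\Lambda),W)[-i]$. By Lemma 2.2,

$$\inf\Delta(W)=\min_{i\ge0}\big(i+\inf q_0(H_i(B;\Lambda),W)\big).\tag{4}$$

In the rest of this section, $X,Y$ are $\Lambda$-modules and $V$ is an $S$-module, all with trivial action.

**Lemma 3.1.**

(a) *If $V$ is finitely generated, then $q(\mathcal C,V)=0$ for every $\mathcal C$.*

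(b) *If $X$ is small, then $q(X,M)=0$ for every $M$.*

(c) *For all $X$ and $V$, we have $q(X,V)\in D^{\ge0}$.*

*Proof.* (a) This is clear for $V=S$. If a nonzero scalar kills $V$, then the source and target in the definition of $q$ vanish after tensoring with $K$. A finitely generated module has a finite free submodule whose quotient is killed by a nonzero scalar.

(b) Apply the same argument to $X$.

(c) The source and target lie in $D^{\ge0}$, and the map on $H^0$ is injective by Lemma 2.3. ∎

**Proposition 3.2.** *If $\Lambda$ is a field and neither $X$ nor $Y$ is small, then $\inf\Theta(X,Y)=0$.*

*Proof.* Since $Y^\vee$ is a module, Lemma 3.1(c) gives $\Theta(X,Y)\in D^{\ge0}$. By Lemma 2.3(b), $H^0\Theta(X,Y)$ contains the cokernel of
$$\operatorname{Hom}(X,S)_K\otimes_K\operatorname{Hom}(Y,S)_K\to\operatorname{Hom}(X\otimes Y,S)_K.$$
In terms of bases of $X$ and $Y$, the image consists of matrices of finite rank over $K$. It misses a $0$–$1$ matrix containing an infinite identity block. ∎

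**Lemma 3.3.** *Let $S$ be non-adic of characteristic zero. Put $e(X)=\operatorname{Ext}(X,S)_K$, and let $P$ be the set of prime numbers not invertible in $S$.*

(a) *If $J\subset P$ is infinite, then $e(\bigoplus_{p\in J}\mathbb Z/p)\ne0$.*

(b) *If $p\in P$, then $\dim_Ke(\mathbb Z/p^\infty)\ge2$.*

*Proof.* (a) The Ext module is $\prod_{p\in J}S/p$. Suppose that $s\ne0$ kills its element $1$, so that $s\in pS$ for all $p\in J$. A prime ideal minimal over $pS$ has height one, and is therefore minimal over $sS$. Different $p$ give different prime ideals. This is impossible, as $sS$ has finitely many minimal primes.

(b) The Ext module is $\hat S=\lim_kS/p^k$. It is flat over $S$, and it contains $S$ by Krull's intersection theorem. Suppose that its rank is one, so that $S\subset\hat S\subset K$.

We use the root-extraction argument familiar from F. K. Schmidt's theorem on henselian valuations. Let $u\in1+pS$; it is nonzero. By Hensel's lemma, $u$ is an $\ell$-th power in $\hat S\subset K$ for every $\ell$ prime to $p$. So every discrete valuation of $K$ vanishes on $u$. For each nonzero prime ideal $\mathfrak q$, the ring $S_{\mathfrak q}$ is dominated by a discrete valuation ring of $K$ [St, Tag 00PH]. Therefore $u$ is a unit of $S$.

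Thus $p$ lies in the Jacobson radical, and $\hat S$ is faithfully flat. Then $\hat S/S$ is torsion-free. It is also torsion, so $S=\hat S$, a contradiction. ∎

**Proposition 3.4.** *Let $S$ be non-adic and suppose that $\Lambda$ is not a field. Suppose that neither $X$ nor $Y$ is small, and that one of the $S$-modules $\operatorname{Hom}(X,S)$, $\operatorname{Hom}(Y,S)$ is finitely generated. Then $\inf\Theta(X,Y)=1$.*

*Proof.* By symmetry, assume that $\operatorname{Hom}(Y,S)$ is finitely generated.

*Step 1: the lower bound.* Apply Lemma 3.1(a) and (c) to the fibre sequence $\operatorname{Hom}(Y,S)\to Y^\vee\to\operatorname{Ext}(Y,S)[-1]$. For **every** $\Lambda$-module $U$ we obtain
$$\Theta(U,Y)\simeq q(U,\operatorname{Ext}(Y,S))[-1]\in D^{\ge1}.$$

*Step 2: passage to quotients.* Let $X\to X_1$ and $Y\to Y_1$ be surjections onto torsion modules. Step 1, applied to the kernel of the first, shows that $H^1\Theta(X_1,Y)$ injects into $H^1\Theta(X,Y)$. Since $\operatorname{Hom}(X_1,S)=0$, the same reasoning applies in the other variable. Therefore
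$$H^1\Theta(X_1,Y_1)\hookrightarrow H^1\Theta(X_1,Y)\hookrightarrow H^1\Theta(X,Y).$$

*Step 3: choice of quotients.* We claim that a non-small module surjects onto $\mathbb Z/p^\infty$ for some $p\in P$, or onto $\bigoplus_{p\in J}\mathbb Z/p$ for some infinite $J\subset P$.

If the module has infinite rank, map a free submodule onto $\mathbb Z/p^\infty$ and extend by injectivity. Otherwise, divide by a finite free submodule of full rank. The quotient $T$ is torsion of unbounded exponent. If all its primary components are bounded, infinitely many are nonzero, and each of these has a quotient of prime order. If a component $T_p$ is unbounded, take a basic subgroup, that is, a pure subgroup which is a sum of cyclic groups and has divisible quotient. Either the quotient is nonzero, or $T_p$ is an unbounded sum of cyclic groups. In both cases $T_p$ surjects onto $\mathbb Z/p^\infty$. This proves the claim.

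After shrinking the sets $J$, we may therefore choose $X_1,Y_1$ of these forms so that either they involve disjoint sets of primes, or $X_1=Y_1=\mathbb Z/p^\infty$.

*Step 4: nonvanishing.* Both $X_1^\vee$ and $Y_1^\vee$ are concentrated in degree $1$. By Lemma 2.3(b), $H^1\Theta(X_1,Y_1)$ surjects onto the kernel of
$$\mu:\ e(X_1)\otimes_Ke(Y_1)\to H^2\Gamma\big((X_1\otimes^LY_1)^\vee\big)_K.$$

If the sets of primes are disjoint, then $X_1\otimes^LY_1=0$, while the source of $\mu$ is nonzero by Lemma 3.3.

If $X_1=Y_1=\mathbb Z/p^\infty$, then $X_1\otimes^LY_1\simeq\mathbb Z/p^\infty[1]$. Its endomorphism ring is the domain $\mathbb Z_p$, so the involution exchanging the factors is $\pm1$. The pairing commutes with this exchange, so $\mu(u\otimes v)=\pm\mu(v\otimes u)$. By Lemma 3.3(b) we may take $u,v$ linearly independent. Then $u\otimes v\mp v\otimes u$ is a nonzero element of $\ker\mu$. ∎

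## 4. Nilpotent modules and dévissage

**Lemma 4.1.** *If $S$ is non-adic, a fibration is $S$-nilpotent if and only if every $H_n(F;\Lambda)$ is nilpotent.*

*Proof.* Universal coefficients give the "if" direction. For the converse, let $X$ be a $\Lambda\pi$-module such that $I^r$ kills $\operatorname{Hom}(X,S)$ and $\operatorname{Ext}(X,S)$. We must show that $X$ is nilpotent. If $\Lambda$ is a field, homomorphisms to $S$ separate the points of $X$, and we are done. Assume that $\Lambda$ is not a field.

For a torsion module $T$,
$$\operatorname{Ext}(T,S)=\operatorname{Hom}(T,(S\otimes\mathbb Q)/S)\supset\operatorname{Hom}(T,\mathbb Q/\Lambda),$$
and the last group separates points. So a power of $I$ that kills $\operatorname{Ext}(T,S)$ also kills $T$.

Let $T$ be the torsion submodule of $X$. Then $\operatorname{Ext}(T,S)$ is a quotient of $\operatorname{Ext}(X,S)$, so $I^rT=0$. The Hom and Ext modules of $X/T$ embed in those of $X$. We may thus assume that $X$ is torsion-free.

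For each $n\ge1$, the exact sequence
$$\operatorname{Hom}(X,S)\to\operatorname{Ext}(X/nX,S)\to\operatorname{Ext}(X,S)$$
shows that $I^{2r}$ kills $X/nX$. Hence $I^{2r}X$ lies in the $\mathbb Q$-vector space $U=\bigcap_nnX$. The module
$$\operatorname{Ext}(U,S)=\operatorname{Hom}_{\mathbb Q}(U,\operatorname{Ext}(\mathbb Q,S))$$
is a quotient of $\operatorname{Ext}(X,S)$, so it is killed by $I^r$.

Finally, let $p$ be a prime not invertible in $S$. The group $\operatorname{Ext}(\mathbb Q,S)$ surjects onto
$$\operatorname{Ext}(\Lambda[1/p],S)=\operatorname{coker}\big(S\to\operatorname{Ext}(\mathbb Z/p^\infty,S)\big),$$
which is nonzero by Lemma 3.3(b). Therefore $I^rU=0$, and $I^{3r}X=0$. ∎

Let $X$ be a nilpotent $\Lambda\pi$-module with torsion submodule $T$. Filter both $T$ and $X/T$ by the submodules annihilated by $I^j$, $j\ge0$. This gives a finite filtration of $X$ whose quotients have trivial action. Call these quotients the *layers* of $X$.

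The submodules in the filtration of $X/T$ have torsion-free quotients. Consequently:

$$\begin{gathered}\text{each layer }L\text{ is a subquotient of }T,\text{ or is torsion-free}\\ \text{with }L/pL\text{ a subquotient of }X/pX\text{ for all }p.\end{gathered}\tag{5}$$

**Lemma 4.2.** *Let $S$ have characteristic zero, let $p$ be a prime not invertible in $S$, and let $X/pX$ be finite. Then $\operatorname{Hom}(X,S)$ is finitely generated over $S$. If $X$ is a nilpotent $\Lambda\pi$-module, the same holds for each of its layers.*

*Proof.* Choose $x_1,\dots,x_r$ generating $X$ modulo $p$. A homomorphism to $S$ vanishing on them has image in $\bigcap_kp^kS=0$. So $\operatorname{Hom}(X,S)$ embeds in $S^r$. The statement about layers follows from (5). ∎

**Lemma 4.3.** *Let $\Phi$ be a contravariant exact functor from local systems of $\Lambda$-complexes to $K$-complexes which sends $j$-connective objects into $D^{\ge j-1}$ for all $j$. Let $\mathcal C$ be $0$-connective, with nilpotent homology modules $H_j$. Let $d\in\mathbb Z\cup\{\infty\}$. Suppose that, for every layer $X$ of every $H_j$,*
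$$\Phi(X)=0\ \text{ if $X$ is small},\qquad\inf\Phi(X)=d\ \text{ otherwise}.$$
*Then $\inf\Phi(\mathcal C)=d+n$, where $n\le\infty$ is the least $j$ for which $H_j$ is not small.*

*Proof.* Let $\mathcal C_{\le N}$ be the Postnikov quotient retaining $H_0,\dots,H_N$. Then $\Phi(\mathcal C_{\le N})$ has a finite increasing filtration with graded pieces $\Phi(X)[-j]$, where $X$ is a layer of $H_j$, in order of nondecreasing $j$.

If $d+n=\infty$, all the pieces vanish. Otherwise, for $N\ge n$, the first nonzero piece has $\inf$ equal to $d+n$, and every later piece has $\inf$ at least $d+n$. By (1), $\inf\Phi(\mathcal C_{\le N})=d+n$. The cofibre of $\Phi(\mathcal C_{\le N})\to\Phi(\mathcal C)$ lies in $D^{\ge N}$. Let $N\to\infty$. ∎

## 5. Proof of Theorems A and B

For a space $Z$, let $\nu(Z)\le\infty$ be the least $i$ for which $H_i(Z;\Lambda)$ is not small. Put $c=0$ if $\Lambda$ is a field and $c=1$ otherwise.

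**Proposition 5.1.** *Let $S$ be non-adic.*

(a) *Let $E\to B$ be $S$-nilpotent. If $c=1$, assume that $B$ or $F$ is $\mathbb F_p$-small for some prime $p$ not invertible in $S$. Then*
$$\inf\operatorname{fib}(\alpha_S)_K=\nu(B)+\nu(F)+c.$$

(b) *Let both fibrations be $S$-nilpotent. If $c=1$, assume that $F$ or $F'$ is $\mathbb F_p$-small for some prime $p$ not invertible in $S$. Then*
$$\inf\operatorname{cofib}(\beta_S)_K=\nu(F)+\nu(F')+c.$$

*Proof.* By Lemma 4.1, the homology modules of the fibres are nilpotent. Let $X$ be a layer of some $H_j(F;\Lambda)$. In case (a), let $Y=H_i(B;\Lambda)$. In case (b), let $Y$ be a layer of some $H_i(F';\Lambda)$.

If $c=1$, universal coefficients and Lemma 4.2 show that $\operatorname{Hom}(X,S)$ or $\operatorname{Hom}(Y,S)$ is finitely generated. By Lemma 3.1(b) and Propositions 3.2 and 3.4, both $\Theta(X,Y)$ and $\Theta_0(X,Y)$ vanish if $X$ or $Y$ is small, and have $\inf$ equal to $c$ otherwise.

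(a) By (4), $\Delta(X^\vee)$ vanishes if $X$ is small, and has $\inf$ equal to $\nu(B)+c$ otherwise. Apply Lemma 4.3 to $\Phi=\Delta((-)^\vee)$ and $\mathcal C_E$. Its connectivity hypothesis is (3).

(b) Apply Lemma 4.3 to $\Theta(-,Y)$ and $\mathcal C_E$. It shows that $\Theta(\mathcal C_E,Y)$ vanishes if $Y$ is small, and has $\inf$ equal to $\nu(F)+c$ otherwise. Now apply it to $\Theta(\mathcal C_E,-)$ and $\mathcal C_{E'}$. ∎

**Proposition 5.2.** *Let $S$ be $p$-adic and let $E\to B$ be $S$-nilpotent. If $B$ or $F$ is $\mathbb F_p$-small, then $(\alpha_S)_K$ is an equivalence. If $F$ is $\mathbb F_p$-small, then $(\beta_S)_K$ is an equivalence.*

*Proof.* We use standard facts about derived $p$-completion [St, Tag 091N]. Derived $p$-complete groups are closed under products, kernels and cokernels. Such a group is finitely generated over $\mathbb Z_p$ if its quotient by $p$ is finite.

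If $Z$ is $\mathbb F_p$-small, the derived completion of $C_*(Z;\mathbb Z)$ therefore has finitely generated homology over $\mathbb Z_p$ in each degree. It is equivalent to the completion of a complex $G_Z=\bigoplus_{i\ge0}G_i[i]$, with each $G_i$ a finitely generated abelian group. Thus
$$C^*(Z;V)\simeq\operatorname{RHom}_{\mathbb Z}(G_Z,V),\tag{6}$$
naturally in derived $p$-complete $S$-modules $V$.

Filter each $H^n(F;S)$ by the annihilators of the powers of $I$, and let $V$ range over the resulting quotients. By (3) and the Postnikov filtration of $\mathcal C_E^\vee$, it suffices to prove $\Delta(V)=0$ for the statement about $\alpha$, and $q(\mathcal C_{E'},V)=0$ for the statement about $\beta$.

If $F$ is $\mathbb F_p$-small, each $V$ is finitely generated by (6). Use Lemma 3.1(a) and (4).

Suppose that $B$ is $\mathbb F_p$-small. The module $H=H^n(F;S)$ is derived $p$-complete, and the annihilator of $I^j$ is the kernel of a map $H\to\prod_{a\in I^j}H$. So each $V$ is derived $p$-complete. By (6), the map $A\otimes_SV\to\Gamma V$ becomes
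$$\operatorname{RHom}_{\mathbb Z}(G_B,S)\otimes_SV\to\operatorname{RHom}_{\mathbb Z}(G_B,V).$$
This is an equivalence because each $G_i$ is a perfect complex. Hence $\Delta(V)=0$. ∎

**Proof of Theorem A.** By Lemma 2.1, the fibration is $S$-nilpotent for every $S=R/\mathfrak p$, and we must decide when all the maps $(\alpha_S)_K$ are equivalences. If a prime $p$ is not invertible in $S$, then $\mathbb F_p\in\mathcal L(R)$, as one sees from a maximal ideal containing $p$.

Assume the smallness condition. For every $S$ and every prime $p$ not invertible in $S$, one of $B,F$ is then $\mathbb F_p$-small. If $S$ is $p$-adic, Proposition 5.2 applies. If $S$ is non-adic, Proposition 5.1(a) applies, and $\nu(B)+\nu(F)=\infty$. In both cases $(\alpha_S)_K$ is an equivalence.

Conversely, assume that $\alpha_R$ is an equivalence. Proposition 5.1(a) with $c=0$ gives the smallness condition for every field in $\mathcal L(R)$. This supplies the extra hypothesis of that proposition when $c=1$. Applying it again gives the condition for the other members of $\mathcal L(R)$. ∎

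**Proof of Theorem B.** Repeat this argument with the pair $F,F'$ in place of $B,F$, using Proposition 5.1(b), Proposition 5.2 and the symmetry of $\beta$. ∎

**Remark.** The classical finite type hypothesis is a special case of ours. Suppose that each $H^i(Z;R)$ is finitely generated. Then $C^*(Z;R)\otimes_RR^{\mathbb N}\to C^*(Z;R)^{\mathbb N}$ is an equivalence. This is $\beta_R$ over a point, with $F=Z$ and $F'$ the discrete space $\mathbb N$. Since $F'$ is never $\Lambda$-small, Theorem B shows that $Z$ is $\Lambda$-small for all $\Lambda\in\mathcal L(R)$. So Theorem A contains Chataur's theorem over every Noetherian ring.

## 6. Proof of Theorem C

### Local nilpotence

This first step is essentially known; compare [D] and [Mat, §7]. Put $A=C^*(B;R)$ and $N=C^*(E;R)$. As the base point $x$ varies, the maps $R\otimes_AN\to C^*(E_x;R)$ form a map of local systems. The bar filtration of the source is exhaustive. Its graded pieces are the constant systems $(\operatorname{cofib}(R\to A)[1])^{\otimes j}\otimes_RN$. So $I^{j+1}$ kills the cohomology of the $j$-th stage.

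Therefore, if $\alpha_R$ is an equivalence, each $H^n(F;R)$ is locally nilpotent.

### Case 1

By Lemma 2.1 we may replace $R$ by a quotient domain $S$. By hypothesis, $S$ contains a field or is $p$-adic.

Suppose that $S$ contains a field $k$, and put $X=H_n(F;k)$. Its dual embeds in $H^n(F;S)$, so every linear form on $X$ vanishes on some $I^jX$. The chain $(I^jX)$ therefore cannot stabilize at a nonzero subspace. If it never stabilizes, it decreases strictly at every step. Choose $x_j\in I^jX\setminus I^{j+1}X$. These vectors are linearly independent, so some linear form is $1$ on all of them, a contradiction. Thus $X$ is nilpotent, and so is $H^n(F;S)=\operatorname{Hom}_k(X,S)$.

Suppose that $S$ is $p$-adic. A torsion-free $p$-adically complete group is the completion of a free $\mathbb Z_p$-module, on lifts of a basis modulo $p$. Hence, as abelian groups, $\mathbb Z_p$ is a summand of $S$, and $S$ is a summand of a sufficiently large product $\mathbb Z_p^J$. So $H=H^n(F;\mathbb Z_p)$ is locally nilpotent, and it suffices to show that it is nilpotent.

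The product topology on cochains makes $H$ a compact Hausdorff group, on which $\pi$ acts by continuous maps. It is the increasing union of the closed subgroups annihilated by $I^j$. By Baire's theorem one of them is open, hence of finite index. A later one is then all of $H$.

### Case 2

Suppose that $H=H^n(F;R)$ is not nilpotent. For each $j$, choose a product $(g_1-1)\cdots(g_j-1)$ acting nontrivially, and replace $\pi$ by the countable subgroup generated by all the elements used. Then $H$ is still locally nilpotent and not nilpotent.

Replace $C_*(F;\mathbb Z)$ by a homotopy equivalent complex $C$ of countable free abelian groups. Give $R$ the discrete topology. The cocycles $Z^n\subset\operatorname{Hom}(C_n,R)$ form a Polish group, in which the coboundaries are an analytic subset. Each element of $\mathbb Z\pi$ acts on $H$ through a chain endomorphism of $C$, hence through a continuous endomorphism of $Z^n$.

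The submodules
$$G_j=\{z\in Z^n:I^j[z]=0\}$$
are therefore countable intersections of analytic sets. So they are analytic and have the Baire property [K, 21.6]. Their union is $Z^n$, so some $G_j$ is nonmeagre. By Pettis's theorem [K, 9.9], a nonmeagre subgroup with the Baire property is open.

Thus $G_j$ contains all cocycles vanishing on some finite set of basis elements. So $Z^n/G_j$ is a subquotient of some $R^r$, and is Noetherian. The ascending chain $(G_i)$ consequently reaches $Z^n$, a contradiction.

### The counterexample

We use the method of Ferrand and Raynaud [FR] for constructing Noetherian rings from derivations; see also [O]. Choose a $\mathbb Q$-linear derivation $\partial$ of $\mathbb Q_p$ and an element $a\in\mathbb Z_p$ with $\partial a\ne0$. Put
$$R=\{v\in\mathbb Z_p:\partial v\in\mathbb Z_p\}.$$

The graph of $\partial$ is a $\mathbb Q$-subspace of $\mathbb Q_p^2$ containing a $\mathbb Q_p$-basis, so it is dense. Hence $v\mapsto(v,\partial v)$ gives additive isomorphisms
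$$R/p^k\cong(\mathbb Z/p^k)^2,\qquad\mathbb Q_p/R\cong(\mathbb Q_p/\mathbb Z_p)^2.$$
Since $R[1/p]=\mathbb Q_p$ is a field, every nonzero ideal contains a power of $p$, and so has finite index. Thus $R$ is Noetherian.

Let $\Lambda=\mathbb Z_{(p)}$ and
$$X=\{(x,y)\in\mathbb Q^2:y-ax\in\mathbb Z_p\}.$$
The coordinate $x$ identifies $X/\Lambda^2$ with $\mathbb Q_p/\mathbb Z_p$. The groups $\operatorname{Hom}(X,R)$ and $V=\operatorname{Ext}(X,R)$ are the kernel and cokernel of the connecting map
$$\delta:R^2\to\operatorname{Hom}(X/\Lambda^2,\mathbb Q_p/R)\cong\mathbb Z_p^2.$$
This map sends $(u,v)$ to $(x,y)\mapsto xu+yv \bmod R$. In coordinates, with $w=u+av$,
$$\delta(u,v)=(u+av,\ \partial u+a\,\partial v)=(w,\ \partial w-v\,\partial a).$$

So $\delta[1/p]$ is bijective. Hence $\operatorname{Hom}(X,R)=0$ and $V$ is $p$-power torsion. The group $V$ is divisible, because $X$ is torsion-free. It is nonzero, because the source and target of $\delta$ have orders $p^4$ and $p^2$ modulo $p$.

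Let $F$ be a simply connected Moore space with $H_2(F)=X$. Let $E\to S^1$ have as monodromy a self-equivalence inducing multiplication by $1+p$ on $X$. The only nonzero cohomology modules of $F$ are $H^0(F;R)=R$ and $H^3(F;R)=V$. Since $I^jV=p^jV=V$, the fibration is not $R$-nilpotent.

Over $S^1$, the functor $\Gamma$ is a finite limit and commutes with colimits. So the local systems $M$ for which $R\otimes_A\Gamma M\to M_b$ is an equivalence include all constant systems, and are closed under extensions and colimits. They include $V=\bigcup_jV[p^j]$, since each $V[p^j]$ is nilpotent. They therefore include $x\mapsto C^*(E_x;R)$, and $\alpha_R$ is an equivalence. ∎

## 7. The corollaries

Corollary D follows from Theorems A and C and Proposition 5.1(a).

**Proof of Corollary E.** The equivalence follows from Theorems A and C and Lemma 4.1.

Assume conditions 1–3. Let $R$ be any commutative ring, and now write $(-)^\vee=\operatorname{RHom}_{\mathbb Z}(-,R)$ and $A=C^*(B;R)$. Let $Y=H_i(B;\mathbb Z)$, and let $X$ be a layer of $H_j(F;\mathbb Z)$. We claim that
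$$\kappa(Y,X):Y^\vee\otimes_RX^\vee\to(Y\otimes^LX)^\vee$$
is an equivalence. Such a map is an equivalence whenever one of its arguments is a perfect complex.

Call a group *$p$-finite* if multiplication by $p$ has finite kernel and cokernel. The integral homology groups of an $\mathbb F_p$-small space are $p$-finite. Their $p$-primary torsion is Artinian, so (5) shows that their layers are also $p$-finite. Thus, for each $p$, one of $X,Y$ is $p$-finite. One of them is also small; by the symmetry of $\kappa$, say $Y$.

Write $Y$ as the sum of a finitely generated group and finitely many bounded $p$-groups $Y_p$. Only the infinite $Y_p$ need attention. For these primes $Y$ is not $p$-finite, so $\mathbb Z/p\otimes^LX$ is perfect. The group $Y_p$ has a finite filtration with quotients $G\otimes\mathbb Z/p$, where $G$ is free. Since $\mathbb Z/p$ is perfect, $\kappa(G\otimes\mathbb Z/p,X)$ identifies with $\kappa(G,\mathbb Z/p\otimes^LX)$, which is an equivalence. This proves the claim.

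Summing over $i$ gives $A\otimes_RX^\vee\simeq\Gamma(X^\vee)$. So $R\otimes_A\Gamma M\to M_b$ is an equivalence for $M=X^\vee$. By finite extensions, it is an equivalence for $M_N=((\mathcal C_E)_{\le N})^\vee$. The cofibre of $M_N\to\mathcal C_E^\vee$ lies in $D^{\ge N+1}$, and so does its image under $\Gamma$. Passing to the colimit over $N$ shows that $\alpha_R$ is an equivalence. ∎

**Corollary F.** *For a simply connected space $B$, the map $\mathbb Z\otimes_{C^*(B;\mathbb Z)}\mathbb Z\to C^*(\Omega B;\mathbb Z)$ is an equivalence if and only if every $H_i(B;\mathbb Z)$ is finitely generated.*

*Proof.* Apply Theorem B to two copies of the path fibration. The condition is that $\Omega B$ be $\mathbb Z$-small and $\mathbb F_p$-small for all $p$. This says that its integral homology has finite type. By Serre's finiteness theorem, that holds for $\Omega B$ if and only if it holds for $B$. ∎

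One case over $\mathbb Z$ is not settled here. I do not know whether $\alpha_{\mathbb Z}$ can be an equivalence for a fibration that is not $\mathbb Z$-nilpotent. By Theorem C, the fibre of such a fibration would have uncountable homology.
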